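\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\W}{\mathsf{W}[1]}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Fc}{\mathcal{F}}

\title{On the complexity of finding subdivisions of oriented paths, trees, and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finding an oriented path $P$ as a subdigraph is $\FPT$ parameterized by $|V(P)|$, and finding a subdivision of $P$ takes polynomial time for each fixed $P$. We prove that the latter problem is nevertheless $\W$-hard, even if the input digraph is acyclic and $P$ changes direction after at most two arcs. The bound is sharp, as the problem is $\FPT$ for antipaths. More generally, we prove $\W$-hardness for \emph{every} (recursively enumerable) class of patterns that is closed under subdivisions and in which induced paths with only pendant attachments change direction arbitrarily often. On acyclic digraphs, this gives a dichotomy for all subdivision-closed classes of patterns with a fixed underlying shape. Finally, we exhibit a fixed pattern, built from a $2$-spindle, whose subdivisions can be found in polynomial time, while asking that each path have at least six arcs makes the problem $\NP$-complete.
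\end{abstract}

\section{Introduction}
\label{sec:intro}

We \emph{subdivide} a digraph $F$ by replacing its arcs with internally disjoint directed paths. The \textsc{$F$-Subdivision} problem asks whether an input digraph $G$ contains a subdivision of the \emph{pattern} $F$. For a class $\Fc$ of digraphs, \textsc{$\Fc$-Subdivision} is the version in which $F\in\Fc$ is part of the input and $|V(F)|$ is the parameter. Subdividing an arc of the pattern amounts to putting a lower bound on the length of the corresponding path. Thus, the classes closed under subdivisions are those in which arbitrary lower bounds may be requested.

On undirected graphs the problem is $\FPT$ for all patterns, by a theorem of Grohe et al.~\cite{GKMW}. On digraphs, Bang-Jensen et al.~\cite{BHM} found both polynomial and $\NP$-complete fixed patterns, and conjectured that there is no third possibility; see also~\cite{HMM}. Ara\'ujo et al.~\cite{ACMSS} gave $\FPT$ algorithms for several problems about \emph{$2$-spindles}, that is, pairs of internally disjoint directed paths with the same first and last vertex. They ended their article by asking which of the polynomial cases are $\FPT$, naming antipaths among the candidates.

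Two things could be hoped for. The first is that the simplest patterns, such as oriented paths, are all $\FPT$. The second is that lower bounds on the lengths never destroy tractability. We show that both hopes fail.

\medskip

A \emph{turn} of an oriented path or cycle is a vertex where it changes direction, and a \emph{block} is a maximal directed subpath. An \emph{antipath} is an oriented path all of whose blocks are single arcs.

\begin{theorem}\label{thm:paths}
Deciding whether a digraph $G$ contains a subdivision of an oriented path $P$ is $\W$-hard parameterized by $|V(P)|$, even if $G$ is acyclic and every block of $P$ has at most two arcs. The same holds for oriented cycles. For antipaths, the problem is $\FPT$ on general digraphs.
\end{theorem}

Note that oriented paths and cycles can be found as \emph{subdigraphs} in $\FPT$ time by color-coding~\cite{AYZ}, and that \textsc{$F$-Subdivision} is polynomial for each of them by the directed grid theorem~\cite{KK} and the algorithm of Johnson et al.~\cite{JRST}. The $\W$-hardness proof of~\cite{ACMSS}, for two disjoint spindles, uses vertices of large degree to simulate the terminals in a reduction of Slivkins~\cite{Sli}. A path has no such vertices. Worse, it may appear by accident inside the gadgets of a reduction, whatever the answer to the instance is. Our construction overcomes both obstacles, and does so regardless of what the rest of the pattern looks like.

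Call a path $R$ of $F$, not necessarily directed, \emph{loose} if no internal vertex of $R$ lies in the same connected component of $F-A(R)$ as another vertex of $R$. For instance, all paths of an oriented forest are loose, and so are all paths whose internal vertices have degree two.

\begin{theorem}\label{thm:main}
Let $\Fc$ be a recursively enumerable class of digraphs that is closed under subdivisions. If the loose paths in the members of $\Fc$ have unboundedly many turns, then \textsc{$\Fc$-Subdivision} is $\W$-hard. If the members of $\Fc$ are acyclic, this holds even on acyclic input digraphs.
\end{theorem}

We stress that $\Fc$ need not be closed under taking subdigraphs. If it is, the word `loose' can be dropped. On acyclic digraphs, and for patterns of a fixed shape, Theorem~\ref{thm:main} identifies the only source of hardness.

\begin{corollary}\label{cor:dichotomy}
Let $H$ be a multigraph, and let $\Fc$ be a recursively enumerable class of acyclic orientations of subdivisions of $H$, closed under subdivisions. On acyclic digraphs, \textsc{$\Fc$-Subdivision} is polynomial-time solvable if the members of $\Fc$ have boundedly many sources and sinks, and $\W$-hard otherwise.
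\end{corollary}

As in the reduction of Slivkins~\cite{Sli}, we select a vertex by leaving a hole in a long path, and we test adjacency by routing another path through two holes. The new ingredients are \emph{barriers}, which keep the pattern from folding into the gadgets, and a counting argument that pins the pattern down without terminals. Related hardness results are known for disjoint paths in acyclic digraphs without large grids~\cite{KLMS} and for subdigraph isomorphism on digraphs of bounded directed treewidth~\cite{LS}.

\medskip

We then turn to fixed patterns. Let $N$ be a digraph with two distinct vertices $x$ and $y$. Let $N^+$ be obtained from $N$ by adding two vertices $s,t$, the arcs $(s,x)$ and $(y,t)$, and $|A(N)|+4$ new in-neighbors of $s$ and as many new out-neighbors of $t$. These neighbors only serve to make $s$ and $t$ recognizable. Let $N^+_\ell$ be obtained from $N^+$ by replacing every arc with a directed path of length $\ell$.

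\begin{theorem}\label{thm:np}
If $N$ contains two distinct directed $(x,y)$-paths, then \textsc{$N^+_\ell$-Subdivision} is $\NP$-complete for every $\ell\ge 6$. If $N$ consists of two parallel arcs from $x$ to $y$, then \textsc{$N^+_1$-Subdivision} is polynomial-time solvable.
\end{theorem}

Hence, subdividing all arcs of a pattern uniformly can change its complexity. A $2$-spindle whose paths have at least six arcs can be found in polynomial time~\cite{BHM}, but by Theorem~\ref{thm:np} this is no longer so (unless $\mathsf{P}=\NP$) if it has to lie on the way from $s$ to $t$. The proof follows the reduction of Fortune et al.~\cite{FHW} for two disjoint paths. We use a variant of their switch, and the observation that a chain of switches also confines a \emph{single} path.

We do not settle the conjecture of~\cite{BHM}, and the positive half of Corollary~\ref{cor:dichotomy} concerns only acyclic inputs. By Theorem~\ref{thm:np}, that half does not extend to general digraphs unless $\mathsf{P}=\NP$.

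\medskip
\noindent\textbf{Organization of the paper}. Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:hard} contains the proofs of Theorem~\ref{thm:main} and of the negative part of Theorem~\ref{thm:paths}. The algorithms completing Theorem~\ref{thm:paths} and Corollary~\ref{cor:dichotomy} are given in Section~\ref{sec:algo}. Theorem~\ref{thm:np} is proved in Section~\ref{sec:np}, and Section~\ref{sec:concl} lists some open problems.

\section{Preliminaries}
\label{sec:prelim}

\noindent\textbf{Digraphs}. Digraphs may have parallel arcs, but no loops. Paths and connectivity refer to the underlying multigraph unless we say `directed'. The \emph{length} of a path is its number of arcs, and $Q[u,v]$ is the subpath of $Q$ between $u$ and $v$. An internal vertex of a path is an \emph{in-turn} (resp.\ \emph{out-turn}) if both arcs of the path incident with it enter it (resp.\ leave it). The two kinds of turns alternate along a path.

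A vertex is \emph{plain} if its in-degree and out-degree are both one. A \emph{segment} is a directed path of positive length whose ends are not plain and whose internal vertices are plain; here we allow the two ends to coincide.

A \emph{model} of $F$ in $G$ is an injection $\varphi:V(F)\to V(G)$ together with a directed $(\varphi(u),\varphi(v))$-path for each arc $(u,v)$ of $F$, such that these paths share no arcs or internal vertices, and have no internal vertex in $\varphi(V(F))$. Clearly, $G$ contains a subdivision of $F$ if and only if there is a model. We will use three immediate facts. A model maps a directed path to a directed path that is at least as long, any path to a path with the same number of turns, and disjoint paths to disjoint paths.

\medskip
\noindent\textbf{Parameterized complexity}. We use the terminology of~\cite{book}. In \textsc{Multicolored Clique}, we are given a graph $\Gamma$ and a partition of $V(\Gamma)$ into $k\ge2$ non-empty sets $V_1,\dots,V_k$, and we ask for a clique with one vertex in each set. This problem is $\W$-hard parameterized by $k$ (see~\cite{book}). We write $[k]=\{1,\dots,k\}$.

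\section{Patterns with many turns}
\label{sec:hard}

We first isolate the properties of a pattern that our reduction needs. We then give the reduction, and finally show how to find such patterns.

\subsection{Barriers, connectors, and frames}

A \emph{barrier} is a connected digraph with two vertices of degree one, called its \emph{entry} and its \emph{exit}, that are joined by a loose path having exactly two turns and whose first arc leaves the entry. The last arc of this path then enters the exit. The smallest barrier is
\[
\text{entry}\longrightarrow p\longleftarrow q\longrightarrow\text{exit}.
\]
All arcs of the loose path are bridges, so we have the following.
\begin{itemize}
\item[$(*)$] A barrier has exactly one path between its entry and its exit, and this path has two turns. In particular, no directed path goes through a barrier.
\end{itemize}

A \emph{connector} of $F$ is a subdigraph formed from three barriers $B^1,B^2,B^3$ by identifying the exit of $B^1$ with the entry of $B^2$, and the exit of $B^2$ with the entry of $B^3$. The entry $a$ of $B^1$ and the exit $b$ of $B^3$ are its \emph{hubs}. We require that the hubs be plain in $F$, and that no other vertex of the connector be incident with an arc outside it.

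Suppose that some pairwise disjoint connectors of $F$ have been chosen, and let $\lambda$ be the largest length of a directed path in any of their barriers.
\begin{itemize}
\item A vertex $w$ of a digraph is \emph{heavy} if there are two directed paths of length $\lambda+1$ that have only $w$ in common, and that both start at $w$ or both end at $w$.
\item A \emph{joint} is a vertex of $F$ outside the connectors with in-degree at least two or out-degree at least two. Any other vertex outside the connectors is plain or has degree at most one.
\item An \emph{inner segment} is a segment of $F$ both of whose ends are joints. By $(*)$, it is disjoint from the connectors.
\item The \emph{core} of $F$ has the joints as vertices and one arc, possibly a loop, for each inner segment.
\end{itemize}

\begin{definition}\label{def:frame}
A \emph{frame of order $m$} is a digraph $F$ with $m$ pairwise disjoint connectors such that:
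\begin{itemize}
\item[(F1)] For each connector, the segment containing $a$ starts at a joint and the segment containing $b$ ends at a joint. These joints are the \emph{anchors} of $a$ and $b$, and the $2m$ anchors are distinct.
\item[(F2)] Every joint is heavy in $F$.
\item[(F3)] Every automorphism of the core that maps no inner segment to a shorter one fixes all the anchors.
\end{itemize}
\end{definition}

\subsection{The reduction}

\begin{proposition}\label{prop:reduction}
Given an instance $(\Gamma,V_1,\dots,V_k)$ of \textsc{Multicolored Clique} and a frame $F$ of order $k+\binom k2$, one can build in polynomial time a digraph $G$ that contains a subdivision of $F$ if and only if $\Gamma$ has a multicolored clique. If $F$ is acyclic, then so is $G$.
\end{proposition}

\begin{proof}
Index the connectors by the integers $i\in[k]$ and the pairs $ij$ with $1\le i<j\le k$. Connector $c$ has barriers $B_c^1,B_c^2,B_c^3$ and hubs $a_c,b_c$, with anchors $h_c,h'_c$, respectively. To \emph{insert} a barrier from $u$ to $v$ means to add a new copy of it, and to identify its entry with $u$ and its exit with $v$.

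We start from $F$ and delete all vertices of the connectors except the hubs. Then we do the following.
\begin{enumerate}
\item For each $i\in[k]$, with $V_i=\{v_1,\dots,v_r\}$, we add a new directed path $L_i$, called a \emph{lane}. It starts at a vertex $z^i_0$ and visits $z^i_1,\dots,z^i_r$ in this order, ending at $z^i_r$. Between $z^i_{p-1}$ and $z^i_p$ it has $k-1$ further vertices, the \emph{slots} $\sigma(v_p,j)$ for $j\in[k]\setminus\{i\}$.

We insert $B_i^1$ from $a_i$ to $z^i_0$, and $B_i^3$ from $z^i_r$ to $b_i$. For each $p\in[r]$ we insert $B_i^2$ from $z^i_{p-1}$ to $z^i_p$, and call this copy the \emph{bypass} of $v_p$.
\item For each pair $ij$, we insert $B^1_{ij}$ from $a_{ij}$ to $\sigma(v,j)$ for every $v\in V_i$, and $B^3_{ij}$ from $\sigma(w,i)$ to $b_{ij}$ for every $w\in V_j$. For every edge $\{v,w\}$ of $\Gamma$ with $v\in V_i$ and $w\in V_j$, we insert $B^2_{ij}$ from $\sigma(v,j)$ to $\sigma(w,i)$, and call this copy the \emph{link} of $\{v,w\}$.
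\end{enumerate}
Let $G$ be the resulting digraph. By $(*)$, a directed cycle of $G$ lies within one inserted barrier or within the part kept from $F$. So $G$ is acyclic whenever $F$ is.

Suppose first that $\{x_1,\dots,x_k\}$ is a clique with $x_i\in V_i$. In place of connector $i$ we take the copy of $B_i^1$, the lane $L_i$ up to the bypass of $x_i$, this bypass, the rest of $L_i$, and the copy of $B_i^3$. This is a subdivision of connector $i$ that avoids the slots of $x_i$. In place of connector $ij$ we take the copy of $B_{ij}^1$ ending at $\sigma(x_i,j)$, the link of $\{x_i,x_j\}$, and the copy of $B_{ij}^3$ starting at $\sigma(x_j,i)$. These subdigraphs are pairwise disjoint, and together with the part kept from $F$ they form a subdivision of $F$.

Conversely, let $\varphi$ be a model of $F$ in $G$.

\begin{claim}\label{cl:heavy}
Every heavy vertex of $G$ is a joint of $F$.
\end{claim}
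\begin{proof}[Proof of the claim]
We show that if $w$ is not a joint, then it does not start two directed paths of length $\lambda+1$ with only $w$ in common. The argument for paths ending at $w$ is symmetric.

If $w$ is a vertex of $F$ outside the connectors, then it has out-degree at most one. Suppose that $w$ belongs to an inserted barrier and is neither its entry nor its exit. One of the two paths avoids the exit. This path stays in the barrier, so it has length at most $\lambda$. Finally, suppose that $w$ is a hub or lies on a lane. All arcs leaving $w$, except at most one, belong to barriers with entry $w$. So one of the two paths starts with such an arc. By $(*)$ it stays in that barrier, and again it has length at most $\lambda$.
\end{proof}

\begin{claim}\label{cl:anchors}
The map $\varphi$ permutes the joints and fixes every anchor.
\end{claim}
\begin{proof}[Proof of the claim]
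A model maps heavy vertices to heavy vertices. By (F2) and Claim~\ref{cl:heavy}, $\varphi$ maps the set of joints injectively to itself, hence onto itself.

Let $S$ be an inner segment. Its image $S'$ is directed, its ends are joints, and it is at least as long as $S$. No internal vertex of $S'$ is a joint, as every joint is the image of a joint. Moreover, $S'$ contains no hub: the first one would be some $a_c$, and by $(*)$ no directed path leads from $a_c$ to a joint. Thus $S'$ is an inner segment. Distinct inner segments have arc-disjoint images, so the model induces an automorphism of the core that shortens no inner segment. We conclude by (F3).
\end{proof}

Let $R_c$ be the path of $F$ that goes from $h_c$ to $a_c$ along their segment, then through connector $c$ to $b_c$, and then to $h'_c$. The paths $R_c$ are pairwise disjoint, and each has six turns and no joint as an internal vertex. By Claim~\ref{cl:anchors}, their images $Q_c$ have the same properties, and $Q_c$ joins $h_c$ and $h'_c$.

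\begin{claim}\label{cl:three}
The path $Q_c$ contains $a_c$ and $b_c$ and no other hub. The subpath $Q_c[a_c,b_c]$ consists of lane arcs and of the entry-exit paths of at most three inserted barriers.
\end{claim}
\begin{proof}[Proof of the claim]
The arc of $Q_c$ at $h_c$ belongs to a segment $S$ of $F$. If $S$ contained no hub, then $Q_c$ would have to follow $S$ to its other end, which is a joint or has degree one. Then $Q_c$ would end there without any turn, a contradiction. So $S$ contains a hub with anchor $h_c$. By (F1) this hub is $a_c$, and $Q_c$ follows $S$ up to it. In the same way, $Q_c$ ends with the directed path from $b_c$ to $h'_c$.

This holds for every $c$, so by disjointness $Q_c$ contains no other hub. The lanes and inserted barriers are attached to the rest of $G$ only at the hubs, so they contain all of $Q_c[a_c,b_c]$. Whenever this path uses an arc of a barrier, it has to go through that barrier, which by $(*)$ accounts for two of the six turns.
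\end{proof}

Consider $Q_i$ for $i\in[k]$. Its first barrier leads to the first vertex of $L_i$, and its last barrier starts at the last vertex of $L_i$. In between it uses at most one further barrier. This cannot be a link, because a single link would take it to another lane with no way back. So either $Q_i$ contains all of $L_i$, or there is a vertex $x_i\in V_i$ such that $Q_i$ uses the bypass of $x_i$ and contains all vertices of $L_i$ except the slots of $x_i$.

Now consider $Q_{ij}$. Its first barrier leads to $L_i$ and its last barrier starts on $L_j$. Hence its remaining barrier is the link of an edge $\{v,w\}$ with $v\in V_i$ and $w\in V_j$. The slots $\sigma(v,j)$ and $\sigma(w,i)$ lie on $Q_{ij}$, so they do not lie on $Q_i$ or $Q_j$. Therefore $x_i$ and $x_j$ are defined, $v=x_i$, and $w=x_j$. As this holds for all pairs, $\{x_1,\dots,x_k\}$ is a clique.
\end{proof}

\subsection{Finding frames}

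Let $m=k+\binom k2$. By Proposition~\ref{prop:reduction}, in order to prove that \textsc{$\Fc$-Subdivision} is $\W$-hard it suffices to compute, from $k$ alone, a frame of order $m$ that belongs to $\Fc$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We enumerate $\Fc$ until we meet a digraph having a loose path with at least $8m+3$ turns, and we subdivide each of its arcs once. Let $F$ be the resulting digraph and $R$ the resulting loose path. Every block of $R$ between two turns now contains a plain vertex. Let $t_0,t_1,\dots,t_{8m+1}$ be consecutive turns of $R$, where $t_0$ is an in-turn. For odd $p$, the block $R[t_p,t_{p+1}]$ is directed from $t_p$ to $t_{p+1}$.

For each $c\in[m]$, choose a plain vertex in each of the four blocks
\[
R[t_{8c-7},t_{8c-6}],\quad R[t_{8c-5},t_{8c-4}],\quad R[t_{8c-3},t_{8c-2}],\quad R[t_{8c-1},t_{8c}].
\]
These four vertices delimit three subpaths of $R$, each with two turns. Add to each subpath the components of $F-A(R)$ that contain its internal vertices. Since $R$ is loose, we get three barriers that form a connector, and the $m$ connectors are pairwise disjoint. This determines $\lambda$.

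We now subdivide further, only outside the connectors. We replace every such arc with a directed path of length at least $\lambda+2$, choosing the lengths so that the inner segments have pairwise distinct lengths. The digraph remains in $\Fc$, and (F2) holds.

Turns of $R$ are not plain. So the segment containing $a_c$ starts at a vertex of $R[t_{8c-7},a_c]$, and the segment containing $b_c$ ends at a vertex of $R[b_c,t_{8c}]$. These vertices lie outside the connectors, have degree at least two, and are not plain, so they are joints. They lie on pairwise disjoint subpaths of $R$, which gives (F1).

Finally, follow $R$ from an anchor in the direction away from its hub. We meet another joint, at the latest at $t_{8c-8}$ or $t_{8c+1}$. So every anchor is an end of an inner segment. As the inner segments have distinct lengths, a permutation that shortens none of them is the identity. An automorphism as in (F3) therefore fixes every arc of the core, and with it every anchor.
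\end{proof}

The above proof tells the anchors apart by lengths. To keep the blocks short, we tell them apart by numbers of blocks instead.

\begin{proof}[Proof of the hardness part of Theorem~\ref{thm:paths}]
Let $X_c$ be the sequence consisting of $2c+3$ copies of the number $2$, and let $Y=(1,2,1,2,1)$. Let $P$ be the oriented path whose first block is directed forward and whose block lengths are
\[
X_0,\ Y,\ X_1,\ Y,\ \dots,\ Y,\ X_m.
\]
All these sequences have odd length, so each $X_c$ starts and ends with a forward block. Let connector $c$ be the subpath from the middle vertex of the last block of $X_{c-1}$ to the middle vertex of the first block of $X_c$. It consists of three copies of the smallest barrier, so $\lambda=1$.

The joints are the turns between two blocks of the same $X_c$. Both blocks have length $2=\lambda+1$, which gives (F2). The anchors of connector $c$ are the last joint of $X_{c-1}$ and the first joint of $X_c$. Each $X_c$ has at least two joints, which gives (F1). The core is a disjoint union of antipaths with $1,3,\dots,2m+1$ arcs. They have distinct sizes, and in each of them one end is a source and the other is a sink. So the core has no nontrivial automorphism, which gives (F3).

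The same argument applies to the oriented cycle with block lengths $Y,X_1,\dots,Y,X_m$, with $X_m$ playing the role of $X_0$. Both patterns are acyclic, hence so is $G$.
\end{proof}

\section{Algorithms}
\label{sec:algo}

\subsection{Finding antipaths}

A \emph{ladder} with $r$ rungs is a subdivision of the undirected $(2\times r)$-grid. It consists of two disjoint paths, the \emph{rails}, joined by $r$ disjoint paths, the \emph{rungs}, which we number from left to right.

\begin{lemma}\label{lem:ladder}
Every orientation of a ladder with $2b+2$ rungs contains a path with at least $b$ turns.
\end{lemma}
\begin{proof}
Start with the part of one rail between rungs $1$ and $2$. Suppose that we have a path that arrives along a rail at rung $i$, and otherwise lies to the left of this rung. There are four ways to extend it so that it arrives at rung $i+2$, since each of the rungs $i$ and $i+1$ may be crossed or not. Two of these extensions cross rung $i+1$ in opposite directions. One of those two traverses some arc of this rung in the sense opposite to that in which the path traverses its current last arc, and so creates a new turn. We repeat this step $b$ times.
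\end{proof}

\begin{proof}[Proof of the algorithmic part of Theorem~\ref{thm:paths}]
Let $P$ be an antipath with $b$ arcs. By the grid theorem~\cite{RS}, there is a computable $w=w(b)$ such that every graph of treewidth more than $w$ has the $(2\times(2b+2))$-grid as a minor. As this grid has maximum degree three, such a graph contains a ladder with $2b+2$ rungs.

We test whether the underlying graph of $G$ has treewidth at most $w$, which can be done in time $f(w)\cdot|V(G)|^{O(1)}$~\cite{Bod}. If it does not, Lemma~\ref{lem:ladder} gives a path with $b+1$ blocks. Removing its first or its last block yields a subdivision of $P$, and we accept. If it does, we apply Courcelle's theorem~\cite{Cou}, by which a monadic second-order property (with quantification over sets of vertices and arcs) can be tested in $\FPT$ time parameterized by the treewidth and the formula. Containing a subdivision of $P$ is such a property.
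\end{proof}

\subsection{Finding subdivisions on directed acyclic graphs}

The next proposition adds counters to the pebbling algorithm of Fortune et al.~\cite{FHW}, much as is done in~\cite{ACMSS} for spindles.

\begin{proposition}\label{prop:dag}
Let $F$ have at most $r$ segments and at most $r$ vertices that are not plain. Whether an acyclic digraph $G$ contains a subdivision of $F$ can be decided in time $n^{O(r)}$, where $n$ is the size of the input and $r\ge1$.
\end{proposition}
\begin{proof}
We may assume that $F$ is acyclic, so each arc lies in a segment. We guess the images of the vertices that are not plain, and subdivide every arc of $G$ once. For the $i$-th segment, say of length $\ell_i$ from $u$ to $v$, we add a source $s_i$ with the out-neighbors of $\varphi(u)$ and a sink $t_i$ with the in-neighbors of $\varphi(v)$. Then we delete the guessed vertices. It remains to find disjoint directed $(s_i,t_i)$-paths of lengths at least $2\ell_i$ in an acyclic digraph.

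Fix a topological ordering and put pebble $i$ on $s_i$. A move takes the earliest pebble that has not reached its target and advances it along an arc to an unoccupied vertex. A state records the position of each pebble and its number of moves. A vacated vertex precedes all unfinished pebbles, so it is never visited again, and the pebbles trace disjoint paths. Conversely, any family of disjoint $(s_i,t_i)$-paths can be traced in this way. So it suffices to test reachability among $n^{O(r)}$ states.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
In a member of $\Fc$, a vertex that is not plain is a vertex of $H$, or else a source or a sink of degree two. If the number of sources and sinks is bounded, we apply Proposition~\ref{prop:dag}. Otherwise, the subdivided edges of $H$ contain paths with unboundedly many turns. These paths are loose, and we apply Theorem~\ref{thm:main}.
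\end{proof}

\section{Long paths can make a fixed pattern hard}
\label{sec:np}

We now prove Theorem~\ref{thm:np}. Both parts use the following observation.

\begin{lemma}\label{lem:bypass}
Let $P$ and $P'$ be distinct directed $(x,y)$-paths. Then $P'$ has a subpath of positive length that goes from a vertex of $P$ to a later vertex of $P$, and has no arc and no internal vertex in $P$.
\end{lemma}
\begin{proof}
Follow $P'$ from its first arc outside $P$ until it next meets $P$. All vertices of $P$ up to the tail of this arc have already been visited by $P'$, so the meeting point comes later on $P$.
\end{proof}

\begin{proof}[Proof of the polynomial part of Theorem~\ref{thm:np}]
We may assume that the arcs at the twelve leaves are not subdivided. We guess the images of $s$, $t$, and the leaves, the vertex $s'$ following the image of $s$, and the vertex $t'$ preceding the image of $t$. We delete the images of $s$, $t$, and the leaves. By Lemma~\ref{lem:bypass}, the guess can be completed if and only if the remaining digraph has two distinct directed $(s',t')$-paths. To test this, we find one such path and check whether some arc of it can be avoided.
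\end{proof}

\begin{proof}[Proof of the hardness part of Theorem~\ref{thm:np}]
The problem is clearly in $\NP$. We reduce from \textsc{3-SAT}. Let $\Phi$ be a formula with $n$ variables, $q$ clauses, and $p$ occurrences of literals, numbered from $1$ to $p$.

We create vertices $u_i$ and $d_i$ for $i\in[p+1]$. For each $i\in[p]$ we add a \emph{switch}, which has vertices $\mu^i_j,\alpha^i_j,\beta^i_j$ for $j\in\{1,2\}$ and, for both values of $j$, the arcs
\[
u_i\to\mu^i_j\to\alpha^i_j\to u_{i+1},\qquad
d_{i+1}\to\beta^i_j\to\mu^i_{3-j}\to d_i,\qquad
\alpha^i_j\to\beta^i_j .
\]
We call the arc $(\alpha^i_j,\beta^i_j)$ \emph{passage $j$} of the switch. A path \emph{sets} the switch to $j$ if it contains the first two directed paths displayed above. These two paths contain $\mu^i_1$, $\mu^i_2$, and both ends of passage $j$, but neither end of the other passage.

Next we add vertices $w_1,\dots,w_n$ and $c_1,\dots,c_q$, and let $w_0=u_{p+1}$ and $c_0=w_n$.
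\begin{itemize}
\item For each of the two literals of the $h$-th variable, we add arcs forming a directed \emph{route} from $w_{h-1}$ to $w_h$ that runs successively through passage $1$ of the switches of all occurrences of this literal. If the literal does not occur, its route is a single arc.
\item For each occurrence $i$ in the $h$-th clause, we add the arcs $(c_{h-1},\alpha^i_2)$ and $(\beta^i_2,c_h)$.
\end{itemize}
Finally, we add a copy of $N$ in which each arc is replaced with a directed path of length $\ell$, together with the arcs $(c_q,x)$ and $(y,d_{p+1})$. We add vertices $s$ and $t$, directed paths of length $\ell$ from $s$ to $u_1$ and from $d_1$ to $t$, and $|A(N)|+4$ pendant directed paths of length $\ell$ into $s$ and as many out of $t$. Let $G$ be the resulting digraph.

We say that a directed $(s,t)$-path $Q$ \emph{turns back at switch $i$} if it sets the switches $1,\dots,i-1$ and then goes from $u_i$ to $d_i$ in at most five arcs.

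\begin{claim}\label{cl:confine}
Every directed $(s,t)$-path $Q$ of $G$ either turns back at some switch, or sets all the switches and visits $u_{p+1}$ before $d_{p+1}$.
\end{claim}
\begin{proof}[Proof of the claim]
The path visits $u_1$ and later $d_1$. Suppose that it visits $u_i$ and later $d_i$, with $i\le p$, and omit the superscript $i$. The vertex after $u_i$ is some $\mu_j$. If the next one is $d_i$, then $Q[u_i,d_i]$ has two arcs. Otherwise the next one is $\alpha_j$. Then $d_i$ is entered from $\mu_{3-j}$. The in-neighbors of $\mu_{3-j}$ are $u_i$ and $\beta_j$, so it is entered from $\beta_j$.

If $Q$ uses the arc $(\alpha_j,\beta_j)$, then $Q[u_i,d_i]$ has five arcs. If not, $\alpha_j$ is followed by its only other out-neighbor $u_{i+1}$, and $\beta_j$ is preceded by its only other in-neighbor $d_{i+1}$. So $Q$ sets switch $i$ and visits $u_{i+1}$ before $d_{i+1}$. The claim follows by induction.
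\end{proof}

\begin{claim}\label{cl:sat}
If some directed $(s,t)$-path $Q$ does not turn back, then $\Phi$ is satisfiable.
\end{claim}
\begin{proof}[Proof of the claim]
By Claim~\ref{cl:confine}, $Q$ sets all the switches. Let $M=Q[u_{p+1},d_{p+1}]$. After its first vertex, $M$ visits no vertex $u_i$ and no vertex $\mu^i_j$, and it uses at most one passage of each switch. So whenever $M$ reaches some $\alpha^i_j$, it continues to $\beta^i_j$ and leaves the switch by the only remaining arc. Hence $M$ follows one route for each variable, and then uses passage $2$ of one occurrence in each clause.

Declare false the literals whose routes are followed. If $M$ uses passage $2$ of a switch, then it does not use passage $1$, so the corresponding literal is true. Thus all clauses are satisfied.
\end{proof}

Suppose that $\Phi$ has a satisfying assignment. Set the switches of true literals to $1$ and the others to $2$. This gives disjoint directed paths from $s$ to $u_{p+1}$ and from $d_{p+1}$ to $t$. Extend the first one to $x$, through the routes of the false literals and passage $2$ of one true occurrence in each clause. Extend the second one backward to $y$. With the subdivided copy of $N$ and the pendant paths, we obtain a subdivision of $N^+_\ell$.

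Suppose now that $\Phi$ is unsatisfiable and, for contradiction, that $N^+_\ell$ has a model in $G$. Only $s$ has in-degree at least $|A(N)|+4$ in $G$, and only $t$ has out-degree that large, so the model fixes $s$ and $t$. By Lemma~\ref{lem:bypass} applied in $N$, the pattern has two directed $(s,t)$-paths, each having a subpath of length at least $\ell$ with no internal vertex on the other path. The same is true of their images $Q_1$ and $Q_2$.

By Claim~\ref{cl:sat}, both images turn back. Say that $Q_1$ does so at switch $i$, and $Q_2$ at switch $i$ or later. Then $Q_2$ contains the path from $s$ to $u_1$, the vertices $u_1,\dots,u_i,d_i,\dots,d_1$, and the path from $d_1$ to $t$. These vertices cut $Q_1$ into pieces of length at most five. Since $\ell\ge6$, every subpath of $Q_1$ of length at least $\ell$ has an internal vertex on $Q_2$, a contradiction.
\end{proof}

\section{Conclusions}
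\label{sec:concl}

We have shown that lower bounds on the lengths are a source of hardness in their own right. For classes of patterns they turn antipaths into a $\W$-hard case, and for fixed patterns they can turn a polynomial case into an $\NP$-complete one. In particular, a classification as conjectured by Bang-Jensen et al.~\cite{BHM} has to depend on the lengths of the paths in the pattern, and not only on its oriented shape.

The main question we leave open is whether Corollary~\ref{cor:dichotomy} has an $\FPT$ analogue on general digraphs when $H$ is a path or a cycle. That is, for a fixed number of blocks, is finding a subdivision of an oriented path or cycle $\FPT$ in its length? For cycles with two blocks, this is the question about $2$-spindles raised in~\cite{ACMSS}.

We also do not know whether the word `loose' can be removed from Theorem~\ref{thm:main}. A good test case is the class of subdivided ladders in which both rails have the same direction and all rungs go from the first rail to the second. Finally, our argument for antipaths does not apply to cycles all of whose blocks are single arcs, since the number of turns must then be matched exactly.

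\end{document}
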